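# The Cohen–Lenstra–Gerth law for abelian $p$-extensions of $\mathbb Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. Klys, Koymans–Pagano and Smith determined the distribution of $(1-\sigma)\mathrm{Cl}(K)[p^\infty]$ for cyclic fields of degree $p$. Liu conjectured an extension to abelian fields. We determine the distribution and all moments of Liu's module for every abelian $p$-group, unconditionally. Her conjecture holds exactly when the character involved is nontrivial on the $p$-torsion of the Galois group. In the other cases we find the corrected law. Each probability is obtained with an error term that saves a power of $\log X$, which is new even for cyclic cubic fields.

## 1. Introduction

Fix an odd prime $p$, a finite abelian $p$-group $\Gamma$, and a surjection $\chi:\Gamma\to\mu_{p^n}$ with $n\ge1$. Put $R=\mathbb Z_p[\zeta_{p^n}]$, $\pi=\zeta_{p^n}-1$ and $\Gamma_0=\ker\chi$. Let $I\subset R$ be generated by the exponent of $\Gamma_0$ if $\Gamma_0\ne1$, and by $\zeta_p-1$ otherwise.

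A *$\Gamma$-field* $K$ is given by a surjection $\varphi:G_{\mathbb Q}\to\Gamma$. We study the $R$-module
$$C(K)=I\cdot\big(\mathrm{Cl}(K)\otimes_{\mathbb Z[\Gamma]}R\big).$$
This is the module $I_e\cdot e\mathrm{Cl}(K)$ of Liu [Li]. For $\Gamma=\mathbb Z/p$ it is $(1-\sigma)\mathrm{Cl}(K)[p^\infty]$, whose rank is the quantity studied by Klys.

Let $\mathbb P_X$ and $\mathbb E_X$ refer to a uniformly chosen $\Gamma$-field whose ramified primes have product at most $X$. For a finite $R$-module $M$ put $\operatorname{rk}M=\dim M/\pi M$ and
$$\mathrm{CL}(M)=\frac{\prod_{i\ge2}(1-p^{-i})}{|M|\,|\mathrm{Aut}_RM|}.$$
This is the Cohen–Lenstra probability measure for which the expected number of surjections onto $M$ is $1/|M|$.

### Previous results

For $\Gamma=\mathbb Z/p$, Klys [Kl] found the moments and distribution of $\operatorname{rk}C(K)$, assuming GRH when $p>3$. Koymans and Pagano [KP] proved under GRH that $C(K)$ has law $\mathrm{CL}$. Smith [S1, S2] proved this unconditionally, and proved its analogue over every number field not containing $\mu_{2p}$. His error term, in total variation, is $\exp(-c(\log\log\log X)^{1/2})$.

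Smith also treats twists of order $p^n$ that are totally ramified at every ramified prime outside a fixed set. For $n\ge2$ these have density zero in our ordering.

For general $\Gamma$, Liu [Li, Conjecture 12.2] conjectured that $C(K)$ has the law and the moments of $\mathrm{CL}$. She proved a weighted function field analogue as $q\to\infty$. Koymans and Liu [KL] determined the complementary quotient $(\mathrm{Cl}(K)\otimes R)/C(K)$ for almost all $K$. To my knowledge, the law of $C(K)$ was not known for any $p$-group $\Gamma$ of order greater than $p$.

### New results

Put
$$\kappa=\begin{cases}0&\text{if }\chi(\Gamma[p])\neq1,\\[2pt] \dfrac{|\Gamma|}{|\Gamma|+p-1}\cdot\dfrac{1-p^{-2n}}{p+1}&\text{if }\chi(\Gamma[p])=1.\end{cases}$$

**Theorem 1.** *For every finite $R$-module $M$ there is $\delta=\delta(\Gamma,M)>0$ such that*
$$\mathbb P_X\big(C(K)\cong M\big)=\Big(1-\kappa+\kappa p\,(p^{\operatorname{rk}M}-1)\Big)\mathrm{CL}(M)+O_{\Gamma,M}\big((\log X)^{-\delta}\big).$$
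*Moreover,*
$$\lim_{X\to\infty}\mathbb E_X|\mathrm{Sur}_R(C(K),M)|=\frac{1+\kappa p\,(p^{\operatorname{rk}M}-1)}{|M|}.$$

So Liu's conjecture holds for $(\Gamma,\chi)$ over $\mathbb Q$ if and only if $\chi(\Gamma[p])\ne1$. It holds for all characters of $(\mathbb Z/p)^r$ and for the faithful characters of $\mathbb Z/p^n$. It fails for cyclic fields of degree $9$ with $\chi$ cubic, where the $\mathbb F_3$-moment is $23/33$ instead of $1/3$.

The failure has a local cause. Factor the Dirichlet character $\chi\circ\varphi$ as $\chi_p\chi'$, where $\chi_p$ has $p$-power conductor and $\chi'$ has conductor prime to $p$. Call $K$ *special* if $\chi(\Gamma[p])=1$ and $\operatorname{ord}\chi'(p)<\operatorname{ord}\chi_p$.

**Theorem 2.** *Up to errors $O_{\Gamma,M}((\log X)^{-\delta})$, the following hold.*

1. *The proportion of special fields is $\kappa$.*
2. *Among non-special fields, $C(K)\cong M$ has probability $\mathrm{CL}(M)$.*
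3. *Among special fields, if there are any, it has probability $p(p^{\operatorname{rk}M}-1)\mathrm{CL}(M)$.*

*Statements 2 and 3 persist if the inertia group at $p$ is prescribed. Also $\mathbb E_X z^{\operatorname{rk}C(K)}=O_{\Gamma,z}(1)$ for every $z\ge1$.*

In particular, Liu's prediction is correct for tamely ramified fields, for every $(\Gamma,\chi)$. For $\Gamma=\mathbb Z/p$, splitting according to ramification at $p$ gives Theorem 1 in the discriminant ordering too. In that case the new feature is the error term for each fixed $M$. We do not claim uniformity in $M$, and we do not treat $p=2$ or other base fields.

### Method and credit

We present $C(K)$ by a matrix of Fox derivatives obtained from Koch's presentation [Ko]. For cyclic fields of degree $p$, such descriptions go back to Morishita [Mo]. From Smith we take the decomposition into boxes of primes, the layer-by-layer strategy, and the idea of taking differences over cubes. The row-exposure argument in §5 follows a standard method for random matrices; see [Ma].

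The new step is to use one free group for the whole family, with randomly chosen lifts of Frobenius. Modulo $\pi^{k+1}$, each matrix entry is then a sum of functions of at most $k+2$ varying primes. The box-norm inequality [Go] removes all lower layers, and Chebotarev's theorem handles what remains. No large sieve is needed.

## 2. A matrix for $C(K)$

Let $\mathcal P$ be the set of primes $\ell\le X$ with $\ell\equiv0,1\pmod p$. Let $G$ be the Galois group of the maximal pro-$p$ extension of $\mathbb Q$ unramified outside $\mathcal P$.

For $\ell\in\mathcal P$, the maximal pro-$p$ quotient $G_\ell$ of $G_{\mathbb Q_\ell}$ is generated by a Frobenius lift $\sigma_\ell$ and a normal generator $\tau_\ell$ of inertia. It is free if $\ell=p$. Otherwise it has the single relation $\sigma_\ell\tau_\ell\sigma_\ell^{-1}=\tau_\ell^\ell$.

By Kronecker–Weber, $G^{\rm ab}=\prod_\ell\langle\tau_\ell\rangle$. The factor at $p$ is $\mathbb Z_p$, and the others are $\mathbb Z_p/(\ell-1)$. Normalize $\sigma_\ell$ to have trivial $\ell$-component.

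Let $F$ be the free pro-$p$ group on symbols $x_\ell$ for $\ell\in\mathcal P$. Let $\mathcal R$ be the kernel of $F\to G$, $x_\ell\mapsto\tau_\ell$. We use Koch's theorem that $H^2(G,\mathbb F_p)\to\bigoplus_{\ell\in\mathcal P}H^2(G_\ell,\mathbb F_p)$ is injective [Ko, Chapter 11].

**Lemma 3.** *For any lifts $\tilde\sigma_\ell\in F$, the elements $\tilde\sigma_\ell x_\ell\tilde\sigma_\ell^{-1}x_\ell^{-\ell}$ with $\ell\ne p$ normally generate $\mathcal R$.*

*Proof.* Otherwise they lie in a normal subgroup $\mathcal R'$ of $F$ of index $p$ in $\mathcal R$. The central extension $F/\mathcal R'\to G$ splits after pullback to every $G_\ell$, so it splits. This is impossible because $\mathcal R$ lies in the Frattini subgroup of $F$. ∎

Let $K$ have ramified primes $\ell_i$ for $i\in S$, and put $r=|S|$. If $p$ ramifies, it gets the index $0$. Choose $\nu_i\in\mathbb Z_p^\times$, $g_i\in F$, and a lift $y_i\in F$ of the conjugate $g_i\sigma_{\ell_i}g_i^{-1}\in G$. Put
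$$x_i=x_{\ell_i}^{\nu_i},\quad x_i'=g_ix_ig_i^{-1},\quad\gamma_i=\varphi(x_i),\quad d_i=\operatorname{ord}\gamma_i,\quad t_i=\chi(x_i),\quad s_i=\chi(y_i).$$
Here we write $\chi$ also for $\chi\circ\varphi$. Let $S_1=\{i:t_i\ne1\}$ and $\theta_i=(t_i-1)/\pi\bmod\pi$. Call $i$ *primitive* if $\theta_i\neq0$, that is, if $t_i$ generates $\mu_{p^n}$.

Map $F$ into the units of $\mathbb Z_p\langle\langle X_i:i\in S\rangle\rangle$ by $x_i\mapsto1+X_i$, sending the other generators to $1$. Let $\langle y|\mathbf z\rangle$ be the coefficient of the word $\mathbf z$ in the image of $y$. **This coefficient depends only on $y$ and on the pairs $(\ell_j,\nu_j)$ for the letters $j$ of $\mathbf z$.** Define
$$\lambda_{ij}=\langle y_i|j\rangle\bmod d_j,\qquad \partial_j(y)=\sum_{\mathbf z}\langle y|\mathbf zj\rangle\prod_{z\in\mathbf z}(t_z-1)\in R,\tag{2.1}$$
where letters are counted with multiplicity. Then $\lambda_{ii}=0$ and $\varphi(y_i)=\prod_j\gamma_j^{\lambda_{ij}}$.

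Let $F$ act on $W=\mathrm{Frac}(R)/R$ through $\chi$. A vector $(c_j)\in W^S$ defines a cocycle with $c(x_j)=c_j$ that vanishes on the other generators. Fox's formula says that $c(y)=\sum_j\partial_j(y)c_j$.

Call $i\in S_1$ *active* if $s_i\in\langle t_i\rangle$. Put $\rho_i=t_i-1$ if $i$ is active and $\rho_i=s_i-1$ otherwise. Then $\alpha_i=(t_i-1)/\rho_i$ and $\beta_i=(s_i-1)/\rho_i$ lie in $R$. Define an $S_1\times S$ matrix $\Lambda$ by $(\Lambda c)_i=\alpha_ic(y_i)-\beta_ic(x_i')$. Explicitly,
$$\Lambda_{ij}=\alpha_i\partial_j(y_i)-\beta_i\big(1_{i=j}\,\chi(g_i)+(1-t_i)\partial_j(g_i)\big).\tag{2.2}$$

A bar denotes reduction modulo $\pi$. An inactive row of $\bar\Lambda$ is minus the $i$-th unit vector. An active row has entries $\lambda_{ij}\bmod p$ off the diagonal and $-\bar\beta_i$ on it. The matrix $\Lambda$ kills coboundaries, so $\bar\Lambda\theta=0$.

Suppose $0\in S_1$ and $\chi(\Gamma[p])=1$. Then $\ell_i\equiv1\pmod{p^2}$ for all $i\in S_1\setminus\{0\}$, so
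$$\langle y_i|0\rangle\in p\mathbb Z_p\qquad(i\in S_1).\tag{2.3}$$
Also $\bar\beta_0=0$ exactly when $\operatorname{ord}s_0<\operatorname{ord}t_0$. Thus in this situation, column $0$ of $\bar\Lambda$ vanishes exactly when $K$ is special.

Fix a primitive index $j_0$. Let $A$ be the submatrix of $\Lambda$ with columns $S_1\setminus\{j_0\}$, and put
$$\mathcal S=\ker\big(A:W^{S_1\setminus\{j_0\}}\to W^{S_1}\big).$$
Let $\gamma^*$ be an element of maximal order in $\Gamma_0$ if $\Gamma_0\ne1$, and an element of order $p$ in $\Gamma$ otherwise.

**Proposition 4.** *The module $\mathcal S$ is finite and isomorphic to $\operatorname{coker}A^{\mathsf T}$, and $\operatorname{rk}C(K)\le\operatorname{rk}\mathcal S+O_\Gamma(1)$. Moreover $C(K)\cong\mathcal S$ if the following two conditions hold.*

* **(P)** *Every $(\gamma,\gamma')\in\Gamma^2$ with $\gamma\ne1$ equals $(\gamma_i,\varphi(y_i))$ for some $i$.*
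* **(R)** *There is a set $J^*$ of indices with $\gamma_i=\gamma^*$ and $s_i=1$ such that the submatrix of $\bar\Lambda$ with rows $S_1\setminus J^*$ and columns $S_1\cup J^*$ has independent rows.*

*Proof.* Let $\tilde G$ be the Galois group over $\mathbb Q$ of the maximal unramified pro-$p$ extension of $K$. It is the largest quotient of $G$ over $\Gamma$ in which every inertia group injects into $\Gamma$. By Lemma 3,
$$\tilde G=\langle x_i\ (i\in S)\mid x_i^{d_i},\ [x_i',y_i]\rangle .$$
The commutator relation imposes $(t_i-1)c(y_i)=(s_i-1)c(x_i')$. So $c$ is a cocycle on $\tilde G$ if and only if
$$d_jc_j=(s_j-1)c_j=0\quad(j\notin S_1),\qquad\rho_i(\Lambda c)_i=0\quad(i\in S_1).\tag{2.4}$$
Every class in $\mathcal H=H^1(\tilde G,W)$ has a unique representative with $c_{j_0}=0$. Hence $\mathcal S\subset\mathcal H$.

Inflation–restriction and class field theory give the exact sequence
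$$0\to H^1(\Gamma,W)\to\mathcal H\xrightarrow{\rm res}\mathcal H'\to H^2(\Gamma,W),\qquad\mathcal H'=\mathrm{Hom}_\Gamma(\mathrm{Cl}(K),W).$$
The groups $H^i(\Gamma,W)$ are finite. So $\mathcal S$ is finite, and Smith normal form gives $\mathcal S\cong\operatorname{coker}A^{\mathsf T}$. Finite $R$-modules are isomorphic to their duals, so $I\mathcal H'\cong C(K)$.

Let $\iota$ generate $I$. It is divisible by every $\rho_i$, and by $d_j$ for $j\notin S_1$. Thus (2.4) gives $I\mathcal H\subset\mathcal S$. Since $\mathrm{res}(I\mathcal H)$ has bounded index in $I\mathcal H'$, the rank bound follows. The last assertion follows from three claims.

*Under (R), $I\mathcal H=\mathcal S$.* Given $c\in\mathcal S$, write $c=\iota c'$ with $c'\in W^{S_1}$. Then $\Lambda c'$ is killed by $\iota$. By (R) there is $c''\in W[\iota]^{S_1\cup J^*}$ such that $\Lambda(c'+c'')$ vanishes outside $J^*$. For $i\in J^*\cap S_1$ we have $(\rho_i)=I$. For $j\in J^*\setminus S_1$ we have $(d_j)=I$ and $s_j=1$. So $c'+c''$ satisfies (2.4), and $\iota(c'+c'')=c$.

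*Under (P), res is injective on $\mathcal S$.* A cocycle in $\mathcal S$ that is inflated from $\Gamma$ vanishes on every $\gamma_j$ with $t_j=1$, hence on $\Gamma_0$. But $H^1(\Gamma/\Gamma_0,W)=0$, because $\Gamma/\Gamma_0$ is cyclic and $\pi W=W$.

*Under (P), res is surjective.* The obstruction attached to an element of $\mathcal H'$ is the pushout extension $1\to W\to E\to\Gamma\to1$, which receives a map from $\tilde G$. By (P), any $\gamma,\gamma'\in\Gamma$ have commuting lifts in $E$, the first of the same order as $\gamma$. In particular, the preimage $E_0$ of $\Gamma_0$, in which $W$ is central, is abelian.

Fix a lift $\tilde g$ of an element $g$ for which $\chi(g)$ generates $\mu_{p^n}$. All lifts of $g$ are conjugate under $W$. So the centralizer $E'$ of $\tilde g$ contains a lift of each $\gamma$ of the same order. The group $E'$ is generated by $\tilde g$ and $E'\cap E_0$, so it is abelian. Lifting a basis of $\Gamma$ to $E'$ splits $E$. ∎

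## 3. Boxes

Put $L=\log X$ and $\mathcal L=\log L$. Implied constants may depend on $\Gamma$ and on all fixed parameters.

Choose $K$ according to $\mathbb P_X$. Choose the $\nu_i$ and $g_i$ independently by Haar measure, and then choose each $y_i$ uniformly in its coset of $\mathcal R$. The set of pairs $(\ell_i,\gamma_i)$ is independent of the $\nu_i$. It is uniformly distributed subject to these conditions: $\gamma_i\ne1$; $d_i\mid\ell_i-1$ unless $\ell_i=p$; $\prod\ell_i\le X$; and the $\gamma_i$ generate $\Gamma$.

Let $f(N)$ count the homomorphisms $G_{\mathbb Q}\to\Gamma$ whose ramified primes have product $N$. Let $f_0$ be the number of nontrivial cyclic subgroups $\Gamma'\subset\Gamma$. The Dirichlet series of $f$ is $\prod_{\Gamma'}\zeta_{\mathbb Q(\mu_{|\Gamma'|})}(s)$ times an Euler product that converges absolutely for $\Re s>1/2$. Hence
$$\sum_{N\le X}f(N)=c_\Gamma XL^{f_0-1}(1+O(1/L)),\qquad c_\Gamma>0.$$
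Non-surjective homomorphisms are absorbed in the error. Removing the Euler factor at $p$ gives, for $\gamma\ne1$,
$$\mathbb P_X(p\text{ ramifies and }\gamma_0=\gamma)=(|\Gamma|+p-1)^{-1}+O(1/L).\tag{3.1}$$

We use Shiu's bound [Sh]. If $g\ge0$ is multiplicative, supported on squarefree integers and bounded on primes, and $\sqrt X\le H\le X$, then
$$\sum_{X-H<N\le X}g(N)\ll\frac HL\exp\sum_{\ell\le X}\frac{g(\ell)}\ell.$$
For any set $\Omega$ of permitted pairs $(\ell,\gamma)$ and any fixed $z>0$, it gives
$$\mathbb E_Xz^{\#\{i:(\ell_i,\gamma_i)\in\Omega\}}\ll\exp\Big((z-1)\sum_{(\ell,\gamma)\in\Omega}\ell^{-1}\Big).\tag{3.2}$$

Fix a small $\varepsilon\in(0,1/10)$, and put $Y=\exp(L^\varepsilon)$ and $\eta=\exp(-\mathcal L^2)$. Call $i$ *small* if $\ell_i\le Y$ and *varying* otherwise. Partition $(Y,\infty)$ into intervals $(x,(1+\eta)x]$.

The *box* of $K$ records the $\gamma_i$, the small primes, and the intervals containing the varying primes. A box is *regular* if $r\le\mathcal L^2$, its intervals are distinct, and every choice of primes from them gives $\prod\ell_i\le X$.

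Irregular boxes have probability $O(L^{-N})$ for every $N$. For the first condition use (3.2). For the third, apply Shiu's bound with $H\asymp\eta\mathcal L^2X$. The second fails with probability
$$\ll\sum_{Y<\ell\le X}\ \sum_{\ell<\ell'\le(1+\eta)\ell}\frac1{\ell\ell'}\ll\eta\mathcal L.$$

**In a regular box the coordinates $\omega_i=(\ell_i,\nu_i,g_i,y_i)$ are independent.** Each varying $\ell_i$ is uniform among the primes $\equiv1\pmod{d_i}$ in its interval. There are at least $\sqrt Y$ such primes, by the prime number theorem in progressions.

Give $i$ the *height* $h_i=L^\varepsilon$ if it is small, and $h_i=\log x$ if its interval starts at $x$. Say that $i$ is *far above* $j$ if $h_i\ge L^\varepsilon h_j$. Call the symbol $\lambda_{ij}$, and the position $j$ in row $i$, *free* if both indices are varying and one is far above the other.

Let $w$ be the maximum over $i$ of the number of $j$ that are small or satisfy $L^{-\varepsilon}<h_j/h_i<L^\varepsilon$. So a varying row has at most $w$ non-free positions. Apply (3.2) to $O(1/\varepsilon)$ overlapping windows of length $3\varepsilon\mathcal L$ in $\log\log\ell$, each taken together with the small primes. This gives
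$$\mathbb E_Xz^w\ll L^{4f_0\varepsilon z}\qquad(z\ge1).\tag{3.3}$$

Call $i$ *low* if $L^{1/5}\le h_i\le L^{2/5}$, and *high* if $L^{3/5}\le h_i\le L^{4/5}$. In each varying row, either all low positions or all high positions are free.

Put $m=\lfloor c_1\mathcal L\rfloor$. A regular box is *good* if:

* $r\le3f_0\mathcal L$ and $w\le c_2\mathcal L$;
* each $\gamma\ne1$ equals $\gamma_i$ for at least $10p^nm$ low indices and at least $10p^nm$ high indices.

Choose $c_1=c_1(\Gamma)$ so small that, by (3.2) with $z=1/2$, the second condition fails with probability at most a negative power of $L$. Then choose $c_2=c_2(\Gamma)$ so small that, in good boxes for large $X$,
$$w\le m/4,\qquad p^w\le e^{m/(16p)},\qquad\#\{v\in\mathbb F_p^S:|\operatorname{supp}v|\le w\}\le p^{m/2}.\tag{3.4}$$

*Almost always* will mean with probability $1-O(L^{-c})$, where $c>0$ depends only on $\Gamma$ and **not on $\varepsilon$**. By (3.2) and (3.3) with $z=2$, the box is almost always good once $\varepsilon$ is small enough.

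*Negligible* will mean $O(\exp(-L^{c'}))$ for some fixed $c'>0$, uniformly in the box. A sum of $\exp(O(r^2))$ negligible terms is negligible.

## 4. Cancellation

Fix a regular box. Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$ for the usual exponential, and $e_p(x)=e(x/p)$.

We use the prime number theorem for Hecke characters [IK, Theorems 5.13 and 5.35]. Let $\xi$ be a character of odd order greater than $1$ of a number field of bounded degree. Let $\Delta$ be the absolute discriminant times the norm of the conductor. Then
$$\sum_{N\mathfrak p\le x}\xi(\mathfrak p)\ll x(\log x\Delta)^{4}\exp\Big(-\frac{c\log x}{\sqrt{\log x}+\log\Delta}\Big).\tag{4.1}$$
There is no exceptional zero, because $\xi$ is not real.

Let $a$ be varying and put $d=d_a$. The map $y\mapsto e(\langle y|a\rangle/d)$ corresponds to a Dirichlet character of order $d$ modulo $\ell_a$. This is the power residue symbol at a prime $\mathfrak l\mid\ell_a$ of $\mathbb Q(\mu_d)$. Since $\nu_a$ is uniform, $\mathfrak l$ is uniform among the primes above $\ell_a$. We have
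$$e(\lambda_{ja}/d)=(\ell_j/\mathfrak l)_d\qquad(j\ne a).$$

Let $F_d\subset F$ be the preimage of the image of $G_{\mathbb Q(\mu_d)}$ in $G$. It consists of the elements whose exponent sum in $x_p$ is divisible by $d/p$.

**Lemma 5.** *Suppose $h_a\ge L^{2\varepsilon}$. Let $\mathcal T\subset\mathcal P$ consist of $O(\mathcal L^2)$ primes, each with $\log\ell\le2L^{-\varepsilon}h_a$. Let $N$ be a product of integer powers of these primes. Let $\Theta:F\to\mathbb C$ satisfy $|\Theta|\le1$ and factor through a quotient $Q$ of bounded order that kills $x_\ell$ for all $\ell\notin\mathcal T$. Then*
$$\mathbb E_{\omega_a}\big[\Theta(y_a)(N/\mathfrak l)_d\big]=1_{N\in\mathbb Q^{\times d}}\int_{F_d}\Theta+\text{negligible},$$
*where the integral uses the Haar probability measure.*

*Proof.* The quotient of $Q$ by the image of $\mathcal R$ is $\mathrm{Gal}(E_0/\mathbb Q)$ for a $p$-extension $E_0$ unramified outside $\mathcal T$. Averaging over $g_a$ and the lift $y_a$ turns $\Theta$ into a class function of the Frobenius of $\ell_a$ in $E_0$. Its mean on $\mathrm{Gal}(E_0(\mu_d)/\mathbb Q(\mu_d))$ is $\int_{F_d}\Theta$.

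Put $E_1=\mathbb Q(\mu_d,N^{1/d})$. Complex conjugation acts by inversion on $\mathrm{Gal}(E_1/\mathbb Q(\mu_d))$. So this group dies in every odd-order quotient of $\mathrm{Gal}(E_1/\mathbb Q)$, and $E_0\cap E_1\subset\mathbb Q(\mu_d)$. Hence $E_0(\mu_d)$ and $E_1$ are linearly disjoint over $\mathbb Q(\mu_d)$. Also $E_1=\mathbb Q(\mu_d)$ only if $N\in\mathbb Q^{\times d}$, since a real $d$-th root of $N$ lying in an abelian field has only real conjugates.

We are therefore averaging a class function on the $p$-group $\mathrm{Gal}(E_0E_1/\mathbb Q(\mu_d))$ whose mean is the stated main term. Every nontrivial irreducible character of a $p$-group is induced from a nontrivial linear character of $p$-power order. Apply (4.1) to these at both ends of the interval. Here $\log\Delta\ll\mathcal L^2L^{-\varepsilon}h_a$, so the saving is $\exp(-cL^\varepsilon/\mathcal L^2)$. It absorbs the loss $L^{O(1)}/\eta$. Primes of degree greater than one contribute $O(\sqrt x)$. ∎

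For a set $Z$ of indices and $j\notin Z$, put
$$\Phi_{Z,j}(y)=\sum_{\mathbf z\text{ an ordering of }Z}\langle y|\mathbf zj\rangle\bmod p.$$
Call a function on the box *$T'$-cylindrical* if it is a product of functions of modulus at most $1$, each of which does not depend on some $\omega_i$ with $i\in T'$.

**Proposition 6.** *Let $T$ be a nonempty set of boundedly many varying indices, and let $a$ be far above all of them. Let $H$ be one of the following functions.*

* (a) *$T=\{z\}$ and $H=e(k\lambda_{az}/d_z+k'\lambda_{za}/d_a)$, with $(k,k')\ne0$ in $\mathbb Z/d_z\times\mathbb Z/d_a$.*
* (b) *$H=e_p(c\,\Phi_{T\setminus\{b\},b}(y_a))$, with $b\in T$ and $c\in\mathbb F_p^\times$.*
* (c) *$p$ ramifies and $H=e_p\big(c\,\Phi_{T,0}(y_a)+\sum_{b\in T}c_b\Phi_{T\setminus\{b\},b}(y_a)\big)$, with $c\in\mathbb F_p^\times$. If $|T|=1$, this may be multiplied by a function of type (a).*

*Then $\mathbb E[H\Xi]$ is negligible for every $(T\cup\{a\})$-cylindrical $\Xi$.*

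*Proof.* Fix the coordinates outside $T\cup\{a\}$. For each $z\in T$ in turn, apply Cauchy–Schwarz with the average over $\omega_z$ innermost. This removes the factors not depending on $\omega_z$, and replaces $\omega_z$ by independent copies $\omega_z^0,\omega_z^1$. The factors of $\Xi$ left at the end do not depend on $\omega_a$. Therefore
$$|\mathbb E[H\Xi]|^{2^{|T|}}\le\mathbb E_{\omega_T^0,\omega_T^1}\Big|\mathbb E_{\omega_a}\prod_{\epsilon\in\{0,1\}^T}H(\omega_a,\omega_T^\epsilon)^{(-1)^{|\epsilon|}}\Big|.$$

Outside a negligible event, the $2|T|$ primes are distinct. The product then has the form $\Theta(y_a)(N/\mathfrak l)_d$, and Lemma 5 applies. For $Q$ take the image of $F$ in the power series ring with one letter for each of these primes, and one for $p$ in case (c), reduced modulo $|\Gamma|$ and modulo terms of degree $|T|+2$.

If a nonzero $k'$ occurs, then $N=(\ell_z^0/\ell_z^1)^{k'}$ is not a $d$-th power, and we are done. Otherwise it suffices to find $h\in F_d$ such that $\Theta(yh)/\Theta(y)$ is a constant different from $1$, since then $\int_{F_d}\Theta=0$.

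Use the generators belonging to the copies $\omega^0$. In case (a), take $h=x_z$. In cases (b) and (c), let $(Z,j)$ be $(T\setminus\{b\},b)$ and $(T,0)$ respectively. Write $Z=\{z_1,\dots,z_l\}$ and take
$$h=[x_{z_1},[x_{z_2},\dots,[x_{z_l},x_j]\dots]]\in F_d.$$

Multiplication by $h$ does not change coefficients of degree at most $l$. In degree $l+1$ it adds the corresponding Lie polynomial. The only monomial of that polynomial ending in $X_j$ is $X_{z_1}\cdots X_{z_l}X_j$, with coefficient $1$. So $\Phi_{Z,j}$ increases by $1$ at the vertex $\epsilon=0$ and is unchanged at every other vertex. Hence $\Theta(yh)=e_p(c)\Theta(y)$. ∎

**Corollary 7.** *The following hold up to negligible error in total variation.*

1. *The free symbols are uniform, mutually independent, and independent of the non-free symbols.*
2. *Let $a$ be high. Given all coordinates other than $\omega_a$, the symbols $\lambda_{aj},\lambda_{ja}$ with $j$ small are independent and uniform, except that $\lambda_{a0}$ is uniform among the multiples of $d_a/p$.*

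*Proof.* A character of all the symbols that is nontrivial on a free symbol is a function of type (a) times a cylindrical function. Fourier inversion gives the first statement. For the second, apply Lemma 5 to each character of the symbols listed. ∎

## 5. The matrix modulo $\pi$

All events in this section depend only on the symbols $\lambda_{ij}$. At negligible cost we assume that Corollary 7(1) holds exactly.

Condition on the non-free symbols and on $\mathbf s=(s_i)$. The rows of $\bar\Lambda$ are then independent, and the small rows and inactive rows are determined. In an active varying row $i$, the free symbols are uniform subject to $\prod_jt_j^{\lambda_{ij}}=s_i$. Since $\mu_{p^n}$ is cyclic, their reductions modulo $p$ are uniform on an affine subspace of codimension at most $1$. In a good box some free position is primitive, so this subspace is a translate of $\theta^\perp$. Thus an active varying row $i$ has two properties:

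* **(U1)** It is uniform on an affine subspace of codimension at most $w+1$.
* **(U2)** In a good box, $(\bar\Lambda v)_i$ is uniform unless $v$ agrees with a multiple of $\theta$ on the free positions of row $i$.

**Lemma 8.** *In every regular box, $\mathbb Ez^{\operatorname{rk}\mathcal S}\ll z^w$ for fixed $z\ge1$.*

*Proof.* The rank is at most the nullity of the square submatrix of $\bar\Lambda$ on the active indices. Let its size be $N$; we may assume $N>w$. Expose $N-w$ varying rows in turn. By (U1), the $j$-th lies in the span of its predecessors with conditional probability at most $p^{j-(N-w)}$. The nullity is at most $w$ plus the number of such rows. So the expectation is at most $z^w\prod_{i\ge0}(1+zp^{-i})$. ∎

Now fix a good box. Fix sets $J_{\rm lo}$ and $J_{\rm hi}$ of $m$ low and $m$ high primitive indices respectively. Take $j_0$ to be another varying primitive index.

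If $K$ is not special, put $B=\bar A$ and $q=1$. If $K$ is special, let $B$ be $\bar A$ with its zero column $0$ removed, and put $q=2$. So $B$ has size $|S_1|\times(|S_1|-q)$. Let $U$ and $V$ be its left and right kernels. Let $Z_U\subset J_{\rm lo}$ be the set of indices at which all of $U$ vanishes.

Fix $k_0\ge1$. Call $B$ *generic* if:

* the projection $U\to\mathbb F_p^{J_{\rm hi}}$ is injective;
* $|Z_U|\ge k_0$;
* every nonzero $v\in V$ has at least $k_0$ zero coordinates and at least one nonzero coordinate in $Z_U$.

**Proposition 9.** *In a good box the following hold.*

1. *Conditions (P) and (R) hold almost always.*
2. *There is an event $\mathcal E$ that holds almost always such that, given $\mathcal E$ and $\mathbf s$, $\dim V$ is distributed as the nullity of a uniform $N\times(N-q)$ matrix. Here $N\in\{2m,3m\}$.*
3. *For fixed $n_0$, the probability that $\dim V=n_0$ and $B$ is not generic is $O(L^{-\delta})$ for some $\delta>0$.*

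*Proof.* The $\gamma_j$ at the free positions of any varying row generate $\Gamma$. So the $\varphi(y_i)$ with $i$ varying are uniform, mutually independent, and independent of the non-free symbols. In particular (P) holds almost always.

Choose $\gamma^\circ$ with $\chi(\gamma^\circ)\ne1$, of order $p$ if possible. By Chernoff's bound, we can almost always choose sets $J^\circ$ and $J^*$, each of $m$ high indices with $s_i=1$, having $\gamma_i=\gamma^\circ$ and $\gamma_i=\gamma^*$ respectively. We choose them disjoint from each other and from $J_{\rm hi}\cup\{j_0\}$, using only the $s_i$ with $i$ varying. Put
$$J=J_{\rm lo}\cup J_{\rm hi}\cup(J^*\cap S_1).$$
All rows in $J\cup J^\circ$ are active. Let $V_0$ be the kernel of the rows of $B$ outside $J$.

*Step 1: almost always the rows of $B$ outside $J$ are independent.* The inactive rows are distinct unit vectors, up to sign, and vanish on $J_{\rm hi}$. By Corollary 7(2), the small rows are independent on the columns $J_{\rm hi}$, except with probability $O(p^{w-m})$. Expose the remaining rows outside $J$ in turn. At each stage the span of the earlier rows has codimension at least $|J|-1$. By (U1), the total failure probability is at most $rp^{w+2-|J|}$.

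*Step 2: almost always $V_0$ contains no nonzero structured vector.* Here $v\in\mathbb F_p^{S_1}$ is *structured* if $v=c\theta+v'$ with $|\operatorname{supp}v'|\le w$. Vectors are extended by zero to removed columns. If such a $v$ lies in $V_0$, then the rows of $\bar\Lambda$ outside $J$ kill $v'$.

Suppose $v'_j\ne0$ for some varying $j$. The position $j$ is free in at least $m-w$ rows of $J^\circ$. Each of these rows also has a free position in $J_{\rm lo}$ where $v'$ vanishes and $\theta$ does not. By (U2), they all kill $v'$ with probability at most $p^{w-m}$. By (3.4), almost always no such $v'$ is killed.

Next suppose $v'$ is supported on small indices. By Corollary 7(2), the small columns are almost always independent on the rows $J^\circ$. The one exception is column $0$ when $\chi(\Gamma[p])=1$, which vanishes on these rows. In that case $v'$ is supported at $0$, and row $0$ forces $v'=0$ unless $K$ is special. In all cases $v_{j_0}=0$ gives $c=0$. In the special case we also have $v_0=0$. Hence $v=0$.

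*Step 3: the rows in $J$.* Let $\mathcal E$ be the event that $J^\circ,J^*$ exist and Steps 1 and 2 succeed. Condition also on the rows outside $J$, and assume $\mathcal E$. Then $\dim V_0=|J|-q$. By (U2), each row in $J$ takes a uniform value on every nonzero vector of $V_0$. Its restriction to $V_0$ is therefore a uniform linear form. Hence
$$B_J:V_0\to\mathbb F_p^J$$
is a uniformly random linear map. Its kernel is $V$, which proves statement 2. Restriction to $J$ identifies $U$ with the left kernel of $B_J$.

*Step 4: condition (R).* A fixed nonzero vector lies in the left kernel of $B_J$ with probability $p^{q-|J|}$. So $\mathbb E(|U|\mid\mathcal E)\ll1$. By (3.4), almost always every nonzero $u\in U$ has more than $w$ nonzero coordinates in $J_{\rm hi}$. The same holds for $J^*$ if $J^*\subset S_1$, which proves (R) in that case.

Otherwise $t_j=1$ for all $j\in J^*$. The free symbols in these columns affect neither $\mathbf s$ nor $B$. For each nonzero $u\in U$ and each $j\in J^*$, some $i\in J_{\rm hi}$ has $u_i\ne0$ and $\lambda_{ij}$ free. So $u$ kills all these columns with probability $p^{-m}$. Summing over $u$ proves (R) almost always.

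*Step 5: genericity.* Step 4 gave injectivity on $J_{\rm hi}$. Let $N'$ be the number of active indices. By Chernoff's bound, at most $2p^{N'}e^{-m/(8p)}$ vectors supported on them have fewer than $m/(2p)$ zero coordinates, or fewer than $m/(2p)$ nonzero coordinates, in $J_{\rm lo}$. By (U2), before any rows are exposed, each unstructured one lies in $V$ with probability at most $p^{w-N'}$. By (3.4) and Step 2, almost always no nonzero vector of $V$ is of this kind.

Given $V_0$ and $V$ with $\dim V=n_0$, the left kernel of $B_J$ is a uniform subspace of dimension $n_0+q$. Up to error $O(p^{-m})$, it is the span of $n_0+q$ independent uniform vectors. In that model each index of $J_{\rm lo}$ lies in $Z_U$ independently with probability $p^{-n_0-q}$. So a given subset of size at least $m/(2p)$ meets $Z_U$ in at least $k_0$ points, except with probability $O(L^{-\delta})$. Apply this to $J_{\rm lo}$, and to the zero set and the support in $J_{\rm lo}$ of each nonzero $v\in V$. ∎

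## 6. The higher layers

Keep the good box, now with its true probability measure. Fix $M$, and choose $k_0$ with $\pi^{k_0-1}M=0$. Whether $\operatorname{coker}A^{\mathsf T}\cong M$ depends only on $A$ modulo $\pi^{k_0}$.

Fix a value of $\mathbf s$. This fixes the $\alpha_i$ and $\beta_i$, and whether $K$ is special. Write $A=\hat A\Pi$. Here $\Pi$ is the identity in the non-special case. In the special case it is diagonal, with $\pi$ at position $0$ and $1$ elsewhere.

With $\alpha_i,\beta_i$ frozen, (2.2) defines $\hat A$ as a function on the whole box. It is integral, by (2.3) and because $\pi\mid\beta_0$ in the special case.

For a set $T'$ of indices, say that a function has *lower order* if it is a sum of functions each of which does not depend on some $\omega_i$ with $i\in T'$. Additive characters of such functions are $T'$-cylindrical. Put $\theta_Z=\prod_{z\in Z}\theta_z$.

**Lemma 10.** *Let $k\ge0$, and let $T'\subset J_{\rm lo}\cup J_{\rm hi}$ have $k+2$ elements. Suppose $i\in T'$, and either $j\in T'\setminus\{i\}$, or $j=0$ in the special case. Then, modulo $\pi^{k+1}$ and functions of lower order,*
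$$\hat A_{ij}\equiv\pi^k\theta_Z\Phi_{Z,j}(y_i),\qquad Z=T'\setminus\{i,j\}.$$
*All other entries have lower order modulo $\pi^{k+1}$. In particular $\hat A\bmod\pi^k$ has lower order.*

*Proof.* Expand (2.2) using (2.1) and $\chi(g)=\sum_{\mathbf z}\langle g|\mathbf z\rangle\prod_{z\in\mathbf z}(t_z-1)$. A term indexed by $\mathbf z$ depends only on $\omega_i$, $\omega_j$ and the coordinates of the letters of $\mathbf z$.

In an undivided column, a term survives modulo $\pi^{k+1}$ only if $|\mathbf z|\le k$. It then involves all of $T'$ only if $i$, $j$ and the letters are distinct and make up $T'$. The terms from $\chi(g_i)$ have $i=j$, and those from $\partial_j(g_i)$ carry an extra factor $\pi$. So only $\partial_j(y_i)$ contributes.

In the divided column, $j=0\notin T'$, so a term involving all of $T'$ has $|\mathbf z|\ge k+1$. After division by $\pi$, only the terms of $\partial_0(y_i)$ with $|\mathbf z|=k+1$ survive. Finally, $\alpha_i=1$ for $i\in T'$. ∎

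Let $\mathbb P_{\rm Haar}$ refer to a Haar random $\hat A$ of the same size, with $A$, $B$ and $\mathcal S=\operatorname{coker}A^{\mathsf T}$ derived from it.

**Proposition 11.** *Let $B_0$ be generic. Let $\mathcal F$ be the event that $\mathbf s$ has the fixed value and $B=B_0$. Then*
$$\mathbb P(\mathcal F,\ \mathcal S\cong M)=\mathbb P(\mathcal F)\,\mathbb P_{\rm Haar}(\mathcal S\cong M\mid B=B_0)+\text{negligible}.$$

*Proof.* Call $\hat A$ and $P\hat AQ$ *equivalent* if $P,Q$ are invertible and $\Pi^{-1}Q\Pi$ is integral. Equivalence preserves $\mathcal S$, and every $Q\equiv1\pmod\pi$ is allowed. We prove by induction on $k\le k_0$ that the formula holds with "$\mathcal S\cong M$" replaced by "$\hat A$ lies in a given equivalence class modulo $\pi^k$".

*The case $k=1$.* There is nothing to prove unless $K$ is special. In that case the class is determined by $B_0$ and by the column $\mathbf c=(\hat A_{i0}\bmod\pi)_i$ modulo the column space of $B_0$. By Fourier inversion it suffices to show that $\mathbb E[1_{\mathcal F}\,e_p(u\cdot\mathbf c)]$ is negligible for each nonzero $u\in U$.

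Choose $a\in J_{\rm hi}$ with $u_a\ne0$, and choose $z\in Z_U$. By Lemma 10 with $T'=\{a,z\}$,
$$u\cdot\mathbf c=u_a\theta_z\Phi_{\{z\},0}(y_a)+\text{lower order}.$$
Expand $1_{\mathcal F}$ in characters of the symbols $\lambda_{ij}$. Proposition 6(c) applies to each term.

*From $k$ to $k+1$.* Fix a matrix $A_0$ over $R$ compatible with $B_0$. Let $\mathcal F'$ be the event that $\mathbf s$ has the fixed value and $\hat A\equiv A_0\pmod{\pi^k}$. On this event write $\hat A=A_0+\pi^kD$. Let $\hat U\subset U$ and $\hat V$ be the left and right kernels of $\bar A_0$.

A matrix that vanishes as a bilinear form on $\hat U\times\hat V$ has the shape $P\bar A_0+\bar A_0Q$. Also
$$(1+\pi^kP)\hat A(1+\pi^kQ)\equiv\hat A+\pi^k(PA_0+A_0Q)\pmod{\pi^{k+1}}.$$
So the class of $\hat A$ modulo $\pi^{k+1}$ depends only on the restriction of $\bar D$ to $\hat U\times\hat V$. We claim that this restriction is equidistributed. By Fourier inversion, we must show that
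$$\mathbb E\Big[1_{\mathcal F'}\,e_p\Big(\sum_{i,j}C_{ij}\bar D_{ij}\Big)\Big]\tag{6.1}$$
is negligible for every nonzero $C\in\hat U\otimes\hat V$.

By genericity, $C$ has a nonzero row $v\in\hat V$ at some $a\in J_{\rm hi}$. All its rows in $Z_U$ vanish. Choose $T\subset Z_U$ of size $k+1$ as follows.

* If $K$ is special and $v_0\ne0$, choose any such $T$.
* Otherwise $v\in V$. Choose $T$ to consist of $k$ zeros of $v$ and one index $b$ with $v_b\ne0$.

Put $T'=T\cup\{a\}$. The indicator $1_{\mathcal F'}$ is a linear combination of $\exp(O(r^2))$ characters of the $\lambda_{ij}$ and of $\hat A\bmod\pi^k$, with coefficients of modulus at most $1$. These characters are $T'$-cylindrical, by Lemma 10 and because $|T'|\ge3$.

Choose an additive character $\psi$ of $R/\pi^{k+1}$ with $\psi(\pi^kx)=e_p(\bar x)$, and lift $C$ to $R$. On $\mathcal F'$ the exponential in (6.1) is a constant times $\psi(\sum C_{ij}\hat A_{ij})$. By Lemma 10, this is a cylindrical function times
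$$e_p\Big(1_{\rm special}\,v_0\theta_T\Phi_{T,0}(y_a)+\sum_{j\in T}v_j\theta_{T\setminus\{j\}}\Phi_{T\setminus\{j\},j}(y_a)\Big).$$
Proposition 6(c) applies for the first choice of $T$, and Proposition 6(b) for the second. This proves the claim.

Thus, up to negligible absolute error, the class of $\hat A$ modulo $\pi^{k+1}$ is distributed on $\mathcal F'$ as the class of a uniform lift of $A_0\bmod\pi^k$. That distribution depends only on the class of $A_0$ modulo $\pi^k$. Summing over the $\exp(O(r^2))$ residues $A_0$ completes the induction. ∎

## 7. Proofs of the theorems

**The Haar model.** This computation is that of Friedman–Washington [FW]. Put $N=|S_1|-1\ge2m$.

There are $|\mathrm{Sur}(R^N,M)|/|\mathrm{Aut}M|$ submodules of $R^N$ with quotient $M$. Each is the image of a Haar random map $R^{N+1}\to R^N$ with probability $|M|^{-N-1}\prod_{i=2}^{N+1}(1-p^{-i})$. So in the non-special case
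$$\mathbb P_{\rm Haar}(\mathcal S\cong M)=\mathrm{CL}(M)+O(p^{-N}).$$

The special model is the same model, conditioned on a fixed nonzero functional $R^N\to\mathbb F_p$ factoring through the cokernel. This event has probability $p^{-N-1}$. Given that the cokernel is $M$, it has probability $(p^{\operatorname{rk}M}-1)/(p^N-1)$, by $\mathrm{GL}_N$-invariance. Bayes' rule gives
$$\mathbb P_{\rm Haar}(\mathcal S\cong M)=p(p^{\operatorname{rk}M}-1)\mathrm{CL}(M)+O(p^{-N}).$$

**The two laws.** Fix $q\in\{1,2\}$ and a good box. The event $\mathcal S\cong M$ forces $\dim V=n_0:=\operatorname{rk}M-q+1$. The probability $\mathbb P_{\rm Haar}(\mathcal S\cong M\mid B=B_0)$ depends only on the rank of $B_0$.

Sum Proposition 11 over the values of $\mathbf s$ with the given $q$, and over generic $B_0$ of nullity $n_0$. The probability that a uniform $N'\times(N'-q)$ matrix has nullity $n_0$ is a constant plus $O(p^{-N'})$. Proposition 9 and Proposition 4 therefore give
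$$\mathbb P(q,\ C(K)\cong M)=\mathbb P(q)\,\mathbb P_{\rm Haar}(\mathcal S\cong M)+O(L^{-\delta}).$$
Sum this over all good boxes, or over those with a prescribed inertia group at $p$. With the computation of $\mathbb P(q)$ below, this proves statements 2 and 3 of Theorem 2.

**The proportion of special fields.** Suppose $\chi(\Gamma[p])=1$, and take a good box in which $p$ ramifies and $t_0\ne1$. By Corollary 7(2) with $a\in J_{\rm hi}$, the element $s_0$ is uniform in $\mu_{p^n}$ up to negligible error. So $K$ is special with probability $\operatorname{ord}(t_0)/p^{n+1}$. By (3.1), the overall proportion is
$$\frac{|\Gamma|p^{-n}}{|\Gamma|+p-1}\sum_{h=1}^n(p^h-p^{h-1})\frac{p^h}{p^{n+1}}+O(L^{-c})=\kappa+O(L^{-c}).$$

**Bounded moments.** Fix $z\ge1$. By Proposition 4 it suffices to bound $\mathbb E_Xz^{\operatorname{rk}\mathcal S}$.

We have $\operatorname{rk}\mathcal S\le r$ and $\mathbb E_Xz^{2r}\ll L^{O(1)}$. So irregular boxes contribute $o(1)$, by Cauchy–Schwarz. In regular boxes, the change of measure in §5 costs a negligible amount even after multiplication by $z^r$.

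On the event $\mathcal E$ in a good box, $\operatorname{rk}\mathcal S\le\dim V+1$. The nullity of a uniform $N'\times(N'-q)$ matrix has bounded exponential moments, by the argument of Lemma 8. So this event contributes $O(1)$.

What remains has probability $O(L^{-c})$. By Cauchy–Schwarz, Lemma 8 and (3.3), it contributes
$$\ll L^{-c/2+2f_0\varepsilon z^2}.$$
Since $c$ does not depend on $\varepsilon$, we may choose $\varepsilon$ to make this $o(1)$. Theorem 2 is proved.

**Proof of Theorem 1.** The first formula follows from Theorem 2.

We have $|\mathrm{Sur}(C(K),M)|\le|M|^{\operatorname{rk}C(K)}$. The bounded moments thus give uniform integrability, so the moments converge to those of the limit law. For $\mathrm{CL}$, the $M$-moment is $1/|M|$. For the special law it is
$$p\sum_{M'}\mathrm{CL}(M')\,|\mathrm{Sur}(M',M)|\,\big(|\mathrm{Hom}(M',\mathbb F_p)|-1\big).$$

A surjection onto $M$ together with a homomorphism to $\mathbb F_p$ is a surjection onto a submodule of $M\oplus\mathbb F_p$ that projects onto $M$. These submodules are the whole module and the $p^{\operatorname{rk}M}$ graphs. So the special moment equals
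$$p\Big(\frac1{p|M|}+\frac{p^{\operatorname{rk}M}}{|M|}-\frac1{|M|}\Big)=\frac{1+p(p^{\operatorname{rk}M}-1)}{|M|}.$$
Averaging the two moments with weights $1-\kappa$ and $\kappa$ completes the proof. ∎
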